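# Moments of a ratio and time-uniform convergence of diffusion Monte Carlo

Claude

*Autonomous unpublished manuscript*

Diffusion Monte Carlo approximates a ground state by a population of $N$ walkers which move at random and are selected according to a potential. Caffarel, Del Moral and de Montella conjectured, in their study of coupled harmonic oscillators, that the method converges uniformly in time exactly when the free motion of the walkers is stable. Bounding the sampling errors as in Doukhan and Lang [*Bernoulli* **15** (2009) 1259–1286], we prove that stability is sufficient, with error $\mathcal O(N^{-1/2})$ in every $\mathbb L^p$ and bias $\mathcal O(N^{-1})$, and that it is not necessary. Sufficiency holds for every bounded potential, hard obstacles included. For nonlinear motions with standard Gaussian noise and arbitrary confining potentials, we show that the sharp threshold is an inward drift of size $\sqrt{2\log|x|}$.

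## 1. Introduction

The leading eigenvalue of a positive kernel is commonly computed by iterating a ratio. Let $P(x,\cdot)$ be the law of $F(x)+\zeta$, where $F:\mathbb R^d\to\mathbb R^d$ and $\zeta$ is a centered Gaussian vector with covariance $B\succ0$. Let $G:\mathbb R^d\to[0,1]$ be a potential and set $Q(x,dy)=G(x)P(x,dy)$. For a probability measure $\mu$, write
$$
\Psi(\mu)(f)=\frac{\mu(Gf)}{\mu(G)},\qquad \Phi(\mu)=\Psi(\mu)P,
$$
with $\Psi(\mu)=\mu$ if $\mu(G)=0$. The target is the flow $\eta_{n+1}=\Phi(\eta_n)$ for large $n$.

Diffusion Monte Carlo with a fixed population [2, 3] starts from $N$ independent walkers $\xi_0^i$ with law $\eta_0$. It estimates $\eta_n$ by $\eta_n^N=N^{-1}\sum_i\delta_{\xi_n^i}$ and alternates two operations:

- *Selection.* Parents $\hat\xi_n^1,\dots,\hat\xi_n^N$ are drawn independently given the past, from laws whose average is $\Psi(\eta_n^N)$. Selection is *multinomial* if these laws are all equal. The acceptance–rejection schemes of [3] and stratified selection are also of this form.
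- *Free evolution.* Set $\xi_{n+1}^i=F(\hat\xi_n^i)+\zeta_{n+1}^i$, with fresh independent copies of $\zeta$.

In practice $N$ is fixed while $n$ grows, so the relevant error is
$$
\sup_{n\ge0}\|\eta_n^N(f)-\eta_n(f)\|_p. \tag{1}
$$

Bounds for (1) under mixing assumptions suited to compact spaces go back to Del Moral and Guionnet [7]; see [8] and [14] for Schrödinger operators and [6] for a recent perturbative approach. On non-compact spaces, Whiteley [16] and Douc, Moulines and Olsson [9] bound the asymptotic variance uniformly in time, which does not control (1). Van Handel [15] identifies tightness of the population as the main difficulty for the related filtering problem. Champagnat and Villemonais [4] treat Fleming–Viot systems whose killing rate is bounded and dominated by the drift.

The closest work is Caffarel, Del Moral and de Montella [3]. Their main example is the coupled harmonic oscillator
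$$
F(x)=Ax,\qquad G(x)=\exp(-x^\top Sx/2),\qquad S\succeq0. \tag{2}
$$
They prove uniform convergence when $G$ and a Lyapunov function of $P$ are oppositely ordered at infinity. For (2), this asks that $A$ contract the quadratic form $S$. Their rate is $N^{-\beta/2}$ with an unspecified $\beta\in(0,1]$, even in dimension one (see the discussion in Gerber [11]). They also exhibit divergence for unstable motions, and conjecture that, for wells centered at the origin, stability of the free evolution is necessary and sufficient for uniform convergence.

We prove the sufficiency and disprove the necessity. The obstacle is that selection may increase a Lyapunov function of $P$, so that one has no direct control of negative moments of the denominators. Doukhan and Lang [10] showed how to do without such moments. A ratio with non-negative weights lies in the convex hull of the averaged values, and this crude bound suffices wherever the denominator is atypical. We use their idea to control each sampling error. Since parents are chosen among the walkers, the radius of the population can only grow through the noise, whatever the weights are. This fact lets a single walker repopulate the well in far less time than the population needs to leave it.

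Section 2 states two general lemmas. Section 3 applies them to general potentials and gives the sharp condition on the drift. Section 4 answers the conjecture for the model (2). All proofs are collected in Section 5.

## 2. Main lemmas

The first lemma is a centered form of Lemmas 1 and 2 in [10].

**Lemma 1.** *Let $\xi^1,\dots,\xi^N$ be independent, with average law $\mu$ and empirical measure $\mu^N$. Let $U\ge0$ and $|v|\le M$ be measurable, with $0<\mu(U)<\infty$. Set $R=\mu(Uv)/\mu(U)$ and $\widehat R=\mu^N(Uv)/\mu^N(U)$, where $\widehat R$ may take any value in $[-M,M]$ if $\mu^N(U)=0$. For $p\ge2$ and $t\ge1$, there is $C=C(p,t)$ such that*
$$
\|\widehat R-R\|_p\le C\,\frac{\|U(v-R)\|_{\mathbb L^p(\mu)}}{\mu(U)\sqrt N}
+CM\left(\frac{\|U\|_{\mathbb L^{tp}(\mu)}}{\mu(U)\sqrt N}\right)^{t},
$$
$$
|\mathbb E\widehat R-R|\le\|\widehat R-R\|_2\,\frac{\|U\|_{\mathbb L^2(\mu)}}{\mu(U)\sqrt N}.
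$$

The second lemma is the comparison of exit and return probabilities that is usual in the study of metastability.

**Lemma 2.** *Let $\Gamma_n,\Lambda_n$ be events adapted to a filtration $(\mathcal G_n)$. Assume that, for all $n\ge0$,*
$$
\mathbb P(\Gamma_0^c)\le q,\qquad \mathbb P(\Gamma_n\setminus\Gamma_{n+1})\le q,\qquad \mathbb P(\Lambda_n^c)\le\varepsilon,
$$
*and that $\mathbb P(\Gamma_{n+1}\cup\dots\cup\Gamma_{n+L}\mid\mathcal G_n)\ge b$ on $\Lambda_n$. Then, for every integer $J\ge1$,*
$$
\sup_n\mathbb P(\Gamma_n^c)\le2JLq+2\varepsilon+(1-b)^J.
$$

*Remarks.*

- The bound $M$ enters Lemma 1 only through a term of order $N^{-t/2}$. We shall take $M=N$ and $t=4$.
- In Lemma 2, $\Gamma_n$ will mean that the well is populated, and $\Lambda_n$ that the parents are not too far away. The return probability $b$ may be extremely small, provided that $q$ is much smaller.

## 3. General potentials

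Throughout the paper, $F$ is measurable and locally bounded, and $G$ is measurable with $\int G(x)\,dx>0$. We assume that $\eta_0(G)>0$ and $\eta_0(e^{c|x|^2})<\infty$ for some $c>0$. The norm $|\cdot|$ may come from any inner product, $\mathbb B$ is its unit ball, and $\sigma^2=\max_{|e|=1}\operatorname{Var}\langle\zeta,e\rangle$.

### 3.1. Uniform moment estimates

We consider three alternative conditions:

(A1) $G(x)\to0$ as $|x|\to\infty$, and
$$
\liminf_{|x|\to\infty}\frac{|x|-|F(x)|}{\sigma\sqrt{2\log|x|}}>1;
$$

(A2) $|F(x)|\le a|x|+c$ for some $a\in(0,1)$ and $c<\infty$;

(A3) $|F(x)|\le|x|$ and $G(x)=e^{-|x|^2/2}$.

**Theorem 1.** *Assume one of* (A1), (A2), (A3), *and let $p\ge2$. There is $C<\infty$ such that, for all $N\ge1$ and all measurable $f$ with $|f|\le1$,*
$$
\sup_{n\ge0}\|\eta_n^N(f)-\eta_n(f)\|_p\le\frac C{\sqrt N},\qquad
\sup_{n\ge0}|\mathbb E\eta_n^N(f)-\eta_n(f)|\le\frac CN. \tag{3}
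$$
*Under* (A2), *the same bounds hold for $|f(x)|\le(1+|x|)^s$, for any $s>0$, with $C$ depending on $s$.*

**Corollary 1.** *Under the same assumptions, there are $\lambda>0$, $\theta<1$ and a probability measure $\eta_\infty$ with $\eta_\infty Q=\lambda\eta_\infty$ such that, for the same functions $f$,*
$$
\|\eta_n^N(f)-\eta_\infty(f)\|_p\le C(N^{-1/2}+\theta^n),\qquad
|\mathbb E\eta_n^N(f)-\eta_\infty(f)|\le C(N^{-1}+\theta^n).
$$

*Remarks.*

- Since $\eta_\infty(G)=\lambda$, the choice $f=G$ bounds the error and the bias of the eigenvalue estimate.
- Condition (A1) imposes no monotonicity, continuity or decay rate on $G$. Condition (A2) imposes nothing further on $G$.
- In particular, under (A2), $G$ may be the indicator of an unbounded domain. Then $\eta_\infty$ is the limit law of the chain conditioned on survival up to the preceding step, and the population selects this law. For such hard obstacles $\eta_n^N(G)$ can vanish, and then it has no negative moment.

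### 3.2. Sharpness of the drift condition

The constant $1$ in (A1) cannot be lowered, in any dimension.

**Theorem 2.** *Let $|\cdot|$ be the standard norm, let $B=I$ and let selection be multinomial. Assume that $|F(x)|\le|x|$ and*
$$
\limsup_{|x|\to\infty}\frac{|x|-|F(x)|}{\sqrt{2\log|x|}}<1.
$$
*There are a continuous radial potential $G>0$, vanishing at infinity, and integers $N_k\to\infty$ such that $\inf_{n\ge1}\eta_n(\mathbb B)>0$ and*
$$
\lim_{k\to\infty}\ \limsup_{m\to\infty}\frac1m\sum_{n<m}\mathbb P\big(\eta_n^{N_k}(\mathbb B)>0\big)=0.
$$
*In particular,* (1) *does not tend to zero for $f=\mathbb 1_{\mathbb B}$.*

*Remark.* Take $B=I$ and $|F(x)|=|x|-\kappa\sqrt{2\log_+|x|}$ for large $|x|$, with $|F(x)|\le|x|$ everywhere. For every $\kappa>0$ the free evolution is geometrically ergodic, with Lyapunov function $e^{|x|}$. Uniform convergence holds for all potentials vanishing at infinity if $\kappa>1$, and fails for one of them if $\kappa<1$. We do not decide the case $\kappa=1$.

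## 4. Coupled harmonic oscillators

Let $\varrho(A)$ be the spectral radius of $A$. The free evolution in (2) is stable when $\varrho(A)<1$.

**Theorem 3.** *Consider the model* (2).

1. *If $\varrho(A)<1$, then* (3) *holds for every $S\succeq0$ and every $f$ of polynomial growth.*
2. *If $S\succ0$ and $A^\top SA\preceq S$, then* (3) *holds for bounded $f$.*
3. *If $S\succ0$ and $\varrho(A)>1$, then $\inf_{n\ge1}\eta_n(\mathbb B)>0$, whereas for every $N$ we have $\min_i|\xi_n^i|\to\infty$ almost surely.*

*Remarks.*

- The first item is the sufficiency conjectured in [3]. It requires no relation between $A$, $B$ and $S$.
- The second item disproves the conjectured necessity. It includes $A=I$, where the free evolution is a random walk, transient for $d\ge3$.
- The third item is a general form of the divergence found in [3]. For $S\succ0$, the necessary condition is therefore $\varrho(A)\le1$. We do not classify the matrices with $\varrho(A)=1$ that fall outside the second item.

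## 5. Proofs

The constants $c,C>0$ may change between occurrences and never depend on $n$ or $N$. A sequence is *negligible* if it is $\mathcal O(N^{-k})$ for every $k$.

Let $\mathcal F_n$ be the history up to the creation of the walkers $\xi_n^i$, and let $\mathcal G_n$ also include the parents $\hat\xi_n^i$. Set $\bar\eta_0=\eta_0$ and $\bar\eta_{n+1}=\Phi(\eta_n^N)$. Given $\mathcal F_n$, the walkers $\xi_{n+1}^i$ are independent with average law $\bar\eta_{n+1}$. Write
$$
M_n=\max_i|\xi_n^i|,\qquad \rho_n=\max_i|\hat\xi_n^i|,\qquad \omega_n=\max_i|\zeta_n^i|.
$$
Whatever the weights are,
$$
\rho_n\le M_n,\qquad M_{n+1}\le\sup_{|x|\le\rho_n}|F(x)|+\omega_{n+1}. \tag{4}
$$

### 5.1. Proofs for Section 2

**Proof of Lemma 1.** Put $Y=\mu^N(U(v-R))/\mu(U)$ and $z=1-\mu^N(U)/\mu(U)$. Both variables are centered, and $(1-z)(\widehat R-R)=Y$, even when $\mu^N(U)=0$. If $z\le1/2$, then $|\widehat R-R|\le2|Y|$. Otherwise we use $|\widehat R-R|\le2M$. Hence
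$$
|\widehat R-R|\le2|Y|+2M(2|z|)^t.
$$
For $r\ge2$, the Marcinkiewicz–Zygmund and Jensen inequalities give
$$
\|\mu^N(\varphi)-\mu(\varphi)\|_r\le C_rN^{-1/2}\|\varphi\|_{\mathbb L^r(\mu)},\qquad C_2=1.
$$
This proves the first bound. The second follows from $\mathbb E(\widehat R-R)=\mathbb E[z(\widehat R-R)]$. □

**Proof of Lemma 2.** If $n<2JL$, then $\Gamma_n^c$ is covered by $\Gamma_0^c$ and the events $\Gamma_j\setminus\Gamma_{j+1}$, $j<n$. It thus has probability at most $2JLq$.

Let $n\ge2JL$. For the same reason, the event that $\Gamma_n$ fails while $\Gamma_j$ holds for some $j\in(n-2JL,n]$ has probability at most $2JLq$. Divide this interval into $2J$ blocks $(k,k+L]$, and call a block eligible if $\Lambda_k$ holds. By the Markov inequality, more than $J$ blocks are ineligible with probability at most $2\varepsilon$. By successive conditioning, the probability that there are $J$ eligible blocks and that no $\Gamma_j$ occurs in the first $J$ of them is at most $(1-b)^J$. □

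### 5.2. Proofs for Section 3.1

*The exact flow*

Choose a bounded set $D$ of positive Lebesgue measure such that
$$
\inf_DG>0,\qquad \eta_0(D)>0,\qquad \sup_xP(x,D)\le1/2.
$$
The intersection of a suitable level set $\{G\ge c\}$ with a union of two small balls will do. Then $\alpha=\inf_{x\in D}Q(x,D)\in(0,1)$, and $Q\mathbb 1_D\ge\alpha\mathbb 1_D$.

Call $V$ *admissible* in either of the following cases:

- $G$ vanishes at infinity and $V=1$;
- (A2) holds and $V(x)=(1+|x|)^s$ with $a^s<\alpha/32$.

In both cases $\limsup_{|x|\to\infty}QV/V<\alpha/32$. Hence there is a ball $K$ with
$$
QV\le\frac\alpha{32}V+CG\mathbb 1_K. \tag{5}
$$
If $V$ is admissible, so is $V^r$ for $r\ge1$.

Following the use of two Lyapunov functions in [5], define
$$
W(\mu)=\mu(V)/\mu(D)\in[1,\infty].
$$
Since $P(\cdot,D)$ is bounded below on $K$, we have $G\mathbb 1_K\le CQ\mathbb 1_D$. Therefore, if $W(\mu)<\infty$,
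$$
W(\Phi(\mu))=\frac{\mu(QV)}{\mu(Q\mathbb 1_D)}\le\frac{W(\mu)}{32}+c_1 \tag{6}
$$
for a constant $c_1$. Fix
$$
w\ge\max\{32c_1+4\sup_DV,\ 16W(\eta_0)\}.
$$
Then $W(\eta_n)\le w$ for all $n$. Note that $W(\mu)\le w$ implies both $\mu(V)\le w$ and $\mu(D)\ge1/w$. In particular, whenever $G$ vanishes at infinity and whatever $F$ is,
$$
\eta_{n+1}(\mathbb B)\ge\eta_n(Q\mathbb 1_{\mathbb B})\ge c\,\eta_n(D)\ge c/w. \tag{7}
$$

**Lemma 3.** *Let $V$ be admissible. There are $\lambda\ge\alpha$, $\theta\in(0,1)$ and a probability measure $\eta_\infty$ with $\eta_\infty Q=\lambda\eta_\infty$ and the following property. For each $w'<\infty$ there are $c,C>0$ such that, if $W(\mu)\le w'$, $|f|\le V$, $j\ge0$ and $R=\Phi^j(\mu)(f)$, then*
$$
\lambda^{-j}Q^j1\le CV,\qquad \mu(\lambda^{-j}Q^j1)\ge c,
$$
$$
|R-\eta_\infty(f)|\le C\theta^j,\qquad |\lambda^{-j}Q^j(f-R)|\le C\theta^jV.
$$

**Proof.** We use two classical results.

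- *Krein–Rutman theorem* (Nussbaum [13]). Let a bounded operator on a Banach space preserve a closed total cone. If its essential spectral radius is smaller than its spectral radius, then the latter is an eigenvalue with an eigenvector in the cone.
- *Harris theorem* (Hairer and Mattingly [12]). Let a Markov kernel $\Pi$ satisfy $\Pi H\le\gamma H+C$, with $\gamma<1$ and $0\le H<\infty$. Assume that on each set $\{H\le r\}$ the measures $\Pi(x,\cdot)$ dominate a common non-zero measure. Then $\Pi$ has an invariant law $\pi$ with $\pi(H)<\infty$, and for some $\theta<1$ we have $|\Pi^k\varphi-\pi(\varphi)|\le C\theta^k(1+H)$ whenever $|\varphi|\le1+H$.

Let $Q$ act on measurable functions with the norm $\sup|f|/V$. Write $\tilde f(z)=\mathbb Ef(z+\zeta)$, so that $Pf=\tilde f\circ F$. The functions $\tilde f$ with $|f|\le V$ are bounded and equicontinuous on the closure of $F(K)$. Thus $f\mapsto\mathbb 1_KQf$ is compact. By (5), the essential spectral radius of $Q$ is at most $\alpha/32$. Its spectral radius $\lambda$ is at least $\alpha$, because $Q^j\mathbb 1_D\ge\alpha^j\mathbb 1_D$.

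We obtain $h\ne0$ with $0\le h\le CV$ and $Qh=\lambda h$. The function $h$ is not Lebesgue-null, since otherwise $Qh=0$. So $u=Ph$ is bounded away from $0$ and $\infty$ on bounded sets. From $h=Gu/\lambda$ we get $\inf_Dh>0$ and $G\mathbb 1_K\le Ch$.

Moreover, $h/V\to0$ at infinity. If $V=1$, this follows from $h\le CG$. Otherwise put $\ell=\limsup_{|x|\to\infty}h/V$. Applying $Q$ to $h\le(\ell+\varepsilon)V+C_\varepsilon$ and using (5) gives $\lambda\ell\le\alpha\ell/32$, so $\ell=0$.

Consider the Markov kernel $\Pi(x,dy)=P(x,dy)h(y)/u(x)$. It satisfies
$$
\Pi(Pf/u)=P(Qf)/(\lambda u). \tag{8}
$$
For $H=PV/u$, relations (5) and (8) give $\Pi H\le H/32+C$. Since $\tilde h/\tilde V\to0$ at infinity, $F$ is bounded on each set $\{H\le r\}$. On such a set, $\Pi(x,\cdot)$ dominates a fixed multiple of Lebesgue measure on $D$. The Harris theorem applies.

By (8), $\lambda^{-k-1}Q^{k+1}f=h\,\Pi^k(Pf/u)$, and the measure $\nu(f)=\pi(Pf/u)$ satisfies $\nu Q=\lambda\nu$ and $\nu(V)<\infty$. Also $h(1+H)=h+QV/\lambda\le CV$. Put $\eta_\infty=\nu/\nu(1)$ and replace $h$ by $\nu(1)h$. Then
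$$
|\lambda^{-j}Q^jf-h\,\eta_\infty(f)|\le C\theta^jV,\qquad |f|\le V,\ j\ge0. \tag{9}
$$
This gives the first bound. The second follows for large $j$ from (9) and $\mu(h)\ge\inf_Dh/w'$, and for the remaining $j$ from $Q^j1\ge\alpha^j\mathbb 1_D$. Applying (9) to $f-\eta_\infty(f)$ gives the third bound. Applying it to $f-R$ then gives the fourth. □

*The well stays populated*

From now on we use $V=1$ under (A1) or (A3), and an admissible polynomial under (A2). Write $W_n=W(\eta_n^N)$.

**Proposition 1.** *Under each of* (A1), (A2), (A3), *the quantity $\sup_n\mathbb P(W_n>w)$ is negligible.*

**Proof.** Let $N$ be large. We apply Lemma 2 with $\Gamma_n=\{W_n\le w\}$ and $J=\lceil N/b\rceil$. It suffices to find parameters for which $\varepsilon$ and $NLq/b$ are negligible.

*Step 1: leaving the well.* On $\Gamma_n$, (6) gives $W(\bar\eta_{n+1})\le w/16$, and hence $\bar\eta_{n+1}(D)\ge16/w$. Since $V\ge1$, the event $\Gamma_{n+1}$ then holds as soon as
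$$
\eta_{n+1}^N(D)\ge\bar\eta_{n+1}(D)/2\quad\text{and}\quad\eta_{n+1}^N(V)\le\bar\eta_{n+1}(V)+1.
$$
The same reasoning applies at time $0$, because $W(\eta_0)\le w/16$. By the Chernoff bound, the first inequality fails with probability at most $e^{-cN}$. If $V=1$, the second always holds. Thus
$$
q=e^{-cN}\qquad\text{under (A1) or (A3)}. \tag{10}
$$

Under (A2), (4) gives $M_n\le C+a^nM_0+\sum_{j=1}^na^{n-j}\omega_j$. We apply the Jensen inequality and bound each maximum by a sum to get
$$
\sup_n\mathbb Ee^{cM_n^2}\le CN. \tag{11}
$$
Hence $\max_iV(\xi_n^i)>N^{1/4}$ has probability at most $CN\exp(-cN^{1/(2s)})$. By the Hoeffding inequality, the empirical mean of $V\wedge N^{1/4}$ exceeds its conditional expectation by $1$ with probability at most $e^{-2\sqrt N}$. Thus we may take
$$
q=\exp(-N^c)\qquad\text{under (A2)}. \tag{12}
$$

*Step 2: repopulation from one walker.* We claim that, for $1\le r\le N$ and $L_0=\lceil C\log N\rceil$,
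$$
\mathbb P(\Gamma_{n+1}\cup\dots\cup\Gamma_{n+L_0}\mid\mathcal G_n)\ge N^{-C}e^{-Cr^2}\quad\text{on }\{\rho_n\le r\}. \tag{13}
$$
In all three cases $|F(x)|\le|x|+C$. So $\xi_{n+1}^1\in D$ with conditional probability at least $e^{-Cr^2}$. Independently, all the other noises have norm at most $N$ with probability at least $1/2$. On these two events, $W_{n+1}\le N^C$.

Suppose now that $W_k<\infty$, and condition on $\mathcal F_k$. The number $N\eta_{k+1}^N(D)$ is a sum of independent Bernoulli variables with mean
$$
m=N\frac{\eta_k^N(Q\mathbb 1_D)}{\eta_k^N(G)}\ge\alpha N\eta_k^N(D)\ge\alpha.
$$
Its second moment is at most $m+m^2$. By the Paley–Zygmund inequality, it is at least $m/2$ with probability at least $\alpha/8$.

Condition further on which walkers fall in $D$. Each walker had probability at least $1/2$ of missing $D$, so the conditional mean of $\eta_{k+1}^N(V\mathbb 1_{D^c})$ is at most $2\bar\eta_{k+1}(V)$. This variable is therefore at most $4\bar\eta_{k+1}(V)$ with conditional probability at least $1/2$.

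Consequently, with probability at least $\alpha/16$ given $\mathcal F_k$,
$$
W_{k+1}\le\sup_DV+8W(\bar\eta_{k+1})\le\frac{W_k+w}4\le\frac{W_k\vee w}2.
$$
A run of $\mathcal O(\log N)$ such steps brings $W$ from $N^C$ to at most $w$. This proves (13).

*Step 3: conclusion under* (A2). Take $\Lambda_n=\{\rho_n\le\log N\}$. By (11), $\varepsilon$ is negligible. By (13), we may take $L=L_0$ and $b=\exp(-C\log^2N)$. We conclude with (12).

*Step 4: conclusion under* (A1). Rescale the norm so that $\sigma=1$. There is $\kappa>1$ such that, with $\delta(r)=\kappa\sqrt{2\log r}$,
$$
\sup_{|x|\le r}|F(x)|\le r-\delta(r)\qquad\text{for all large }r. \tag{14}
$$
Gaussian concentration gives $\mathbb Ee^{t|\zeta|}\le e^{t\sqrt d+t^2/2}$. As in the maximal inequality of Pisier used in [10], the choice $t=\sqrt{2\log N}$ yields
$$
\mathbb Ee^{\omega_n}\le(N\mathbb Ee^{t|\zeta|})^{1/t}\le e^{\sqrt d+\sqrt{2\log N}}\le\tfrac12e^{\delta(N/2)}.
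$$
By (4) and (14), $M_{n+1}\le(M_n\vee\frac N2)-\delta(N/2)+\omega_{n+1}$. Therefore
$$
\mathbb Ee^{M_{n+1}}\le\tfrac12\big(\mathbb Ee^{M_n}+e^{N/2}\big).
$$
Since $\mathbb Ee^{M_0}\le CN$, we get $\sup_n\mathbb Ee^{M_n}\le e^{N/2}$. For $\Lambda_n=\{\rho_n\le N\}$ we may thus take $\varepsilon=e^{-N/2}$.

A direct jump from distance $N$ would cost too much, so we first let the whole population descend. Fix $1<\gamma<\kappa^2$. For large $r$,
$$
\mathbb P(|\zeta|>\delta(r)-1)\le r^{-\gamma}.
$$
If $\rho_k\le r$ and $\omega_{k+1}\le\delta(r)-1$, then $\rho_{k+1}\le r-1$. Put $r_*=\lceil N^{1/(1+\gamma)}\rceil$. On $\Lambda_n$, the radius is at most $r_*$ after $N-r_*$ steps with conditional probability at least
$$
\prod_{r=r_*+1}^N(1-r^{-\gamma})^N\ge\exp(-CNr_*^{1-\gamma}).
$$
We then apply (13) with $r=r_*$. This gives $L=2N$ and $b=\exp(-CN^{2/(1+\gamma)})$. Since $2/(1+\gamma)<1$, we conclude with (10).

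*Step 5: conclusion under* (A3). Put $r_n=\min_i|\xi_n^i|$ and $T_n=(\rho_n^2-r_n^2)/2$. A walker with $|x|^2>r_n^2+2t$ has normalized weight at most $e^{-t}$. Counting the expected number of such parents gives $\mathbb P(T_n>t\mid\mathcal F_n)\le N^2e^{-t}$. Also $\rho_n\le(r_n\vee\log N)+T_n/\log N$. Hence
$$
\mathbb E(e^{\rho_n}\mid\mathcal F_n)\le\frac{e^2}{1-1/\log N}(e^{r_n}+N)\le8(e^{r_n}+N).
$$
Given $\mathcal G_n$, each new walker has norm at most $1\vee(\rho_n-4)$ with probability at least $c>0$. Indeed, if its center is $z$, it suffices that it fall in the unit ball around the point obtained by moving $z$ a distance $5\wedge|z|$ towards $0$. When none of the last $N-1$ walkers does so, we use $r_{n+1}\le\rho_n+|\zeta_{n+1}^1|$. Thus
$$
\mathbb E(e^{r_{n+1}}\mid\mathcal G_n)\le e+e^{\rho_n}\big(e^{-4}+(1-c)^{N-1}\mathbb Ee^{|\zeta|}\big)\le e+e^{\rho_n}/16.
$$
It follows that $\mathbb Ee^{\rho_{n+1}}\le\frac12\mathbb Ee^{\rho_n}+CN$, so $\sup_n\mathbb Ee^{\rho_n}\le CN$. For $\Lambda_n=\{\rho_n\le\log^2N\}$, the probability $\varepsilon$ is negligible. By (13), we may take $L=L_0$ and $b=\exp(-C\log^4N)$. We conclude with (10). □

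**Proof of Theorem 1.** Choose $V$ as above with $|f|\le V$. Apply Lemma 3 to $V$. Apply (6) and Proposition 1 to $V^{4p}$; in this proof $W$ and $w$ refer to $V^{4p}$.

We first truncate $f$. We have $\eta_n(V^2)\le w$ and
$$
\|\eta_n^N(V^2)\|_p\le w+\Big\|\max_iV^2(\xi_n^i)\Big\|_{2p}\,\mathbb P(W_n>w)^{1/(2p)}\le C,
$$
where (11) is used if $V\ne1$. Since $|f|\mathbb 1\{V>N\}\le V^2/N$, replacing $f$ by $f\mathbb 1\{V\le N\}$ changes both quantities in (3) by at most $C/N$. We may thus assume $|f|\le V\wedge N$.

Let $m=n\wedge\lceil\log N/\log(1/\theta)\rceil$. The telescoping decomposition of [7] reads
$$
\eta_n^N(f)-\eta_n(f)=\sum_{j=0}^m\Delta_j+\big[\Phi^m(\bar\eta_{n-m})-\Phi^m(\eta_{n-m})\big](f), \tag{15}
$$
where $\Delta_j=\Phi^j(\eta_{n-j}^N)(f)-\Phi^j(\bar\eta_{n-j})(f)$.

Put $E_j=\{W(\bar\eta_{n-j})\le w\}$. By (6) and Proposition 1, $\mathbb P(E_j^c)$ is negligible, uniformly in $n$ and $j$. On $E_j^c$ we use $|\Delta_j|\le2N$. On $E_j$, apply Lemma 1 conditionally on $\mathcal F_{n-j-1}$ (with $\mathcal F_{-1}$ trivial), taking
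$$
\mu=\bar\eta_{n-j},\qquad U=\lambda^{-j}Q^j1,\qquad v=Q^jf/Q^j1,\qquad M=N,\qquad t=4,
$$
and $v=0$ where $U=0$. Then $\widehat R-R=\Delta_j$. Lemma 3 and $\mu(V^{4p})\le w$ give
$$
\mu(U)\ge c,\qquad \|U\|_{\mathbb L^{4p}(\mu)}\le C,\qquad \|U(v-R)\|_{\mathbb L^p(\mu)}\le C\theta^j.
$$
Therefore
$$
\|\Delta_j\|_p\le C\big(\theta^jN^{-1/2}+N^{-1}\big),\qquad
|\mathbb E\Delta_j|\le C\big(\theta^jN^{-1}+N^{-3/2}\big).
$$
The last term in (15) vanishes if $m=n$. Otherwise, its absolute value is at most $C\theta^m\le C/N$ on $E_m$, by Lemma 3, and at most $2N$ on $E_m^c$. Since $m=\mathcal O(\log N)$, summation proves (3). □

**Proof of Corollary 1.** Combine Theorem 1 with the bound $|\eta_n(f)-\eta_\infty(f)|\le C\theta^n$ from Lemma 3. □

### 5.3. Proofs for Section 3.2

**Proof of Theorem 2.** The potential will contain long ramps along which selection pushes the population outwards. Climbing a ramp will be much more likely than coming back down it.

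*The potential.* Choose $\kappa\in(0,1)$ and $s_1\ge2$ such that, with $\delta(t)=\kappa\sqrt{2\log t}$, we have $|F(x)|\ge|x|-\delta(|x|)$ for $|x|\ge s_1$. Enlarge $s_1$ so that, on $[s_1,\infty)$, the function $t-\delta(t)$ increases and
$$
\delta(t)+3\le t/8,\qquad \mathbb P(|\zeta|>t/8)\le e^{-t}.
$$
Given $s_k$, choose an integer $N_k\ge8s_k$ large enough for the estimates below. These requirements depend only on $s_k$, $\kappa$ and $d$. Put
$$
s_{k+1}=N_k+e^{-N_k^4},\qquad \varepsilon_1=1,\qquad \varepsilon_{k+1}=\varepsilon_ke^{-2N_k^4}.
$$
Define $G(x)=g(|x|)$, where $g=1$ on $[0,1]$,
$$
g(t)=\varepsilon_k\exp\big(N_k^3(t-N_k)\big)\quad\text{on }[s_k,N_k],
$$
and $g$ is interpolated linearly on the remaining intervals. Then $G$ is continuous, takes values in $(0,1]$ and vanishes at infinity. The claim on $\eta_n(\mathbb B)$ is (7).

Fix $k$ and write $N=N_k$, $s=s_k$. Note that $g<e^{-N^3}g(s)$ on $[s_{k+1},\infty)$.

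*One step on the ramp.* Call time $j$ *regular* if no walker $\xi_j^i$ has norm in $(N,s_{k+1})$, and every parent $\hat\xi_j^i$ has potential at least $e^{-N^3}\max_lG(\xi_j^l)$. For $j\ge1$, a union bound shows that, given $\mathcal G_{j-1}$, time $j$ is irregular with probability at most $2N^2e^{-N^3}$.

Put $x_j=\min_i|\hat\xi_j^i|$. The definition of $g$ gives the following fact.

(∗) If time $j$ is regular, all its walkers have norm at least $s$, and $x_j\le N$, then all its parents have norms in $[z-1,z]$, where $z$ is the largest walker norm not exceeding $N$.

Let $Z_{j+1}^i$ be the component of $\zeta_{j+1}^i$ in the direction of $F(\hat\xi_j^i)$, or in a fixed direction if this vector is zero. These variables are independent standard Gaussians, independent of $\mathcal G_j$. Moreover $|\xi_{j+1}^i|\ge|F(\hat\xi_j^i)|+Z_{j+1}^i$.

Suppose that $2s\le x_j\le3N/4$ and that all parents at time $j$ have norms in $[x_j,x_j+1]$. If $\omega_{j+1}\le x_j/8$, all new walkers have norms in $[3x_j/4,\,9x_j/8+1]\subset[s,N]$. If time $j+1$ is also regular, (∗) shows that the norms of the new parents again lie in an interval of length one, and that
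$$
x_{j+1}\ge x_j-\delta(x_j)+\max_iZ_{j+1}^i-1. \tag{16}
$$

*Climbing.* Let $\mathcal A_n=\{\eta_n^N(\mathbb B)>0\}$, and condition on $\mathcal F_n$ on this event. A walker in $\mathbb B$ has normalized weight at least $1/N$. It is thus the only parent with probability at least $N^{-N}$. Its children then all have norms in $[2s,2s+1]$ with probability at least $c(s,d)^N\ge N^{-N}$.

Afterwards, as long as $x_j\le3N/4$, require that time $j+1$ be regular, that $\omega_{j+1}\le x_j/8$, and that $Z_{j+1}^1\ge\delta(x_j)+2$. By (16), each such step increases $x_j$ by at least $1$. Since $\kappa<1$,
$$
\mathbb P\big(Z_{j+1}^1\ge\delta(x_j)+2,\ |\zeta_{j+1}^1|\le\delta(x_j)+3\mid\mathcal G_j\big)\ge ce^{-(\delta(N)+3)^2/2}\ge1/N.
$$
So each step has conditional probability at least
$$
N^{-1}(1-e^{-x_j})^N-2N^2e^{-N^3}\ge(2N)^{-1}\exp(-2Ne^{-x_j}).
$$
After $l$ successful steps the level is at least $2s+l$, and $\sum_{l\ge0}2e^{-2s-l}\le1$. Hence, with conditional probability at least $N^{-2N}(2eN)^{-N}\ge N^{-4N}$, the stopping time $\tau=\inf\{j>n:x_j>3N/4\}$ satisfies $\tau\le n+N$.

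*Staying away.* Fix $0<\beta<\beta'<1-\kappa^2$ and put $t=N^\beta$. The variables $Y_j=\max_iZ_j^i-\delta(N)-1$ are independent and identically distributed, and
$$
\mathbb P(Y_j\le1)\le\exp\big(-N\mathbb P(Z_j^1>\delta(N)+2)\big)\le\exp(-N^{\beta'}).
$$
We bound the maximum from below by the average and use the Cauchy–Schwarz inequality on $\{Y_j\le1\}$. This gives
$$
\mathbb Ee^{-tY_j}\le e^{-t}+\exp\big(t(\delta(N)+1)+t^2/N-N^{\beta'}/2\big)\le1.
$$
Any given sum of consecutive $Y_j$ is therefore below $-N/8$ with probability at most $\exp(-N^{1+\beta}/8)$.

Put $T=\lceil\exp(N^{1+\beta}/20)\rceil$. Consider the event that, throughout $(\tau,\tau+T]$, all times are regular, $\omega_j\le N/16$, and all sums of consecutive $Y_j$ are at least $-N/8$. Given $\mathcal G_\tau$, it fails with probability at most
$$
T\big(2N^2e^{-N^3}+CNe^{-cN^2}\big)+T^2\exp(-N^{1+\beta}/8)\le1/2.
$$
On this event, we check by induction that $x_j\ge N/2$ and that all walkers have norm at least $N/4$, for $\tau<j\le\tau+T$. The bound on the walkers follows from $x_{j-1}\ge N/2$ and $\omega_j\le N/16$. For $x_j$ there are two cases:

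- if $x_{j-1}>3N/4$, then $x_j\ge3N/4-\delta(N)-N/16\ge5N/8$;
- if $N/2\le x_{j-1}\le3N/4$, then $j-1>\tau$, so (∗) applies at time $j-1$, and (16) gives $x_j\ge x_{j-1}+Y_j$.

Summing from the last visit above $3N/4$ yields $x_j\ge5N/8-N/8=N/2$.

*Counting visits.* Let $\mathcal B_n$ be the event that $\mathcal A_n$ holds and that $\mathcal A_j$ fails for all $j\in(n+N,n+T]$. We have shown that
$$
\mathbb P(\mathcal B_n)\ge\tfrac12N^{-4N}\mathbb P(\mathcal A_n).
$$
Among $T$ consecutive times, at most $N+1$ of the events $\mathcal B_n$ can occur. Therefore
$$
\limsup_{m\to\infty}\frac1m\sum_{n<m}\mathbb P(\mathcal A_n)\le\frac{2(N+1)N^{4N}}T,
$$
and the right-hand side tends to $0$ along $N=N_k$. □

### 5.4. Proofs for Section 4

**Proof of Theorem 3.** If $\varrho(A)<1$, then $A$ is a strict contraction for the inner product $\sum_{j\ge0}(A^jx)^\top A^jy$. So (A2) holds. In the second case, (A3) holds with $|x|^2=x^\top Sx$. Theorem 1 gives the first two items.

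In the third case, the claim on $\eta_n$ is (7). Choose a complex linear form $\ell$ of norm one with $\ell(Ax)=z\,\ell(x)$ and $|z|>1$. Put $y_n=\min_i|\ell(\xi_n^i)|$. Whatever the weights are, $y_{n+1}\ge|z|y_n-\omega_{n+1}$, and hence
$$
y_{n+k}\ge|z|^k\Big(y_n-\sum_{j\ge1}|z|^{-j}\omega_{n+j}\Big).
$$
The series has finite mean and is independent of $\mathcal G_n$. Choose $r$ so that it is at most $r$ with probability at least $1/2$.

Since $B\succ0$, we have $c=\inf_{u\in\mathbb C}\mathbb P(|u+\ell(\zeta)|\ge r+1)>0$. Thus $\mathbb P(y_{n+1}\ge r+1\mid\mathcal G_n)\ge c^N$, and
$$
\mathbb P(y_k\to\infty\mid\mathcal G_n)\ge c^N/2\qquad\text{for every }n.
$$
By Lévy's zero–one law, $y_k\to\infty$ almost surely. □
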